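\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\one}{1\hskip-3.5pt1}
\newcommand{\Freg}{F^{\mathrm{reg}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trdeg}{trdeg}

\title[CSM classes over a regular base]{Chern-Schwartz-MacPherson
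classes over a regular base, and Grothendieck's discrete
Riemann-Roch formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck stated his conjecture on Chern classes of constructible
sheaves for regular Noetherian schemes. MacPherson's theorem proves it
for varieties in characteristic zero. We prove it for all separated
excellent regular schemes of characteristic zero, with values in
integral Chow groups, and we construct (pro)Chern-Schwartz-MacPherson
classes for singular schemes of finite type over such a base. No other
excellent regular base carries these classes. The main step, that the
push-forward of a relative Chern class depends only on the Euler
characteristics of the fibers, does not require excellence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

MacPherson \cite{Mac} constructed a natural transformation from
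constructible functions on complex algebraic varieties to homology,
taking the function $\one_X$ on a nonsingular variety to its total
Chern class. Its existence had been conjectured by Deligne and
Grothendieck. Kennedy \cite{Ken} gave an algebraic proof, with values
in Chow groups. Aluffi \cite{Alu} gave another, in which the {\em
Chern-Schwartz-MacPherson\/} (CSM) class of a variety is assembled from
logarithmic Chern classes of its strata. By passing to {\em proChow
groups,\/} he obtained naturality for nonproper maps as well.

Grothendieck's own formulation (\cite{ReS}, note $87_1$) concerns
regular Noetherian schemes, and involves no ground field. Such a scheme
has no tangent bundle in general, but a proper map $f:X\to Y$ between
two of them has a virtual tangent bundle $T_{X/Y}$. The conjecture asks
for classes $\ch_X(\cF)$ attached to constructible complexes $\cF$,
satisfying the `discrete Riemann-Roch formula'
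$$\ch_Y(Rf_*\cF)=f_*\bigl(c(T_{X/Y})\cap \ch_X(\cF)\bigr)\quad.$$
To our knowledge this has been established only for varieties. The
proofs mentioned above use, respectively, Nash blow-ups, conormal
cycles, and bundles of logarithmic forms. All three rest on a module of
differentials of finite rank, which an excellent regular scheme need
not possess.

The purpose of this paper is to determine the excellent regular schemes
over which the conjecture holds. For a regular scheme $Y$ of finite
type over a regular scheme $S$, write
$c(Y/S)=c(T_{Y/S})\cap[Y]$.

\begin{theorem}\label{main}
Let $S$ be a separated, Noetherian, excellent regular scheme.
\begin{itemize}
\item If $S$ is a $\Qbb$-scheme, there is a unique family of
homomorphisms
$$c_*^S:F(X)\to A_*X$$
from constructible functions to Chow groups, for $X$ separated and of
finite type over $S$, which commutes with proper push-forward and
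satisfies $c_*^S(\one_Y)=c(Y/S)$ for every regular $Y$.
\item If $S$ is not a $\Qbb$-scheme, there is no such family.
\end{itemize}
\end{theorem}

The content lies in the first statement. Grothendieck's formula follows
from it, for sheaves of modules over any finite ring
(Corollary~\ref{groth}), and so does the extension of Aluffi's proCSM
classes to this setting (Corollary~\ref{pro}). The theorem applies for
example over rings of formal or convergent power series, over regular
affinoid algebras, and over arbitrary discrete valuation rings, all
assumed to contain $\Qbb$. The classes are compatible with
localization and completion of the base.

Everything is deduced from one statement,
Proposition~\ref{key}: a linear relation among the functions
$f_*\one_Y$, with $Y$ regular and $f$ proper, implies the same relation
among the classes $f_*c(Y/S)$. This holds over {\em every\/} separated
regular Noetherian $\Qbb$-scheme. Excellence is needed only to know
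that these functions generate $F(X)$, by Temkin's resolution of
singularities \cite{Tem}.

To prove the proposition we approximate $S$ by smooth varieties
$S_\lambda$, using Popescu's theorem \cite{Pop}. This way of passing
from smooth varieties to regular rings is familiar from Panin's work on
Gersten's conjecture \cite{Pan}; Murayama \cite{Mur} has used
approximation to extend vanishing theorems to $\Qbb$-schemes. In our
case the maps $S\to S_\lambda$ are not flat, and CSM classes do not
commute with nonflat pull-back, so one cannot simply pull back the
class of a model. We descend one relation at a time, and show that the
regularity of the schemes occurring in it forces their models to be
nonsingular and transversal to $S\to S_\lambda$. We then need
MacPherson's theorem over $\Qbb$ itself, with integer coefficients and
for varieties that need not be quasi-projective. A short proof is
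included in \S\ref{field}. It follows Aluffi's strategy, with Bittner's
theorem \cite{Bit} used as in \cite{BSY}, and with toroidalization
\cite{ADK} in place of the graph construction.

The second statement in Theorem~\ref{main} is the well-known
obstruction given by the Frobenius map (cf.~\cite{Alu}, \S5.2, and
\cite{Sai}, \S6). We recall it in \S\ref{charp}. There we also answer,
in the negative, Aluffi's question whether proCSM classes agree in
positive characteristic with the classes given by MacPherson's recipe,
as extended by Navarro Aznar \cite{Nav}.

These results fall short of the main problem left open in \cite{Alu}.
That problem is to construct proCSM classes in positive characteristic,
retaining normalization and additivity while giving up naturality on
constructible functions. We do not solve it. Related additive
invariants have recently been obtained by Annala, Satriano, and Sundbo
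\cite{ASS}, under a hypothesis of resolution of singularities.

\section{Chow groups and constructible functions}\label{prelim}

\subsection{}\label{chow}
All schemes are Noetherian and separated. The letter $S$ denotes a
regular scheme, and an {\em $S$-scheme\/} is a scheme of finite type
over $S$. If $V$ is an integral $S$-scheme whose generic point maps to
$s\in S$, its {\em relative dimension\/} is
$$\dim_SV=\trdeg(\kappa(V)/\kappa(s))-\dim\cO_{S,s}\quad.$$
The codimension of one integral $S$-scheme in another is the difference
of their relative dimensions.

We denote by $A_*X$ the Chow group of an $S$-scheme $X$. Proper
push-forward, flat pull-back, Chern classes, and refined Gysin maps of
regular embeddings are defined for $S$-schemes, and satisfy the usual
compatibilities (\cite{Ful}, \S20.1).

We need one further operation. If $S'\to S$ is a flat morphism of
regular schemes, not necessarily of finite type, then
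$[V]\mapsto[V\times_SS']$ defines a homomorphism
$$A_*X\to A_*(X\times_SS')\quad,$$
which commutes with proper push-forward and with Chern classes
(\cite{Sta}, chapter {\em Chow homology and Chern classes,\/} section
on change of base). We call it {\em change of base.}

\subsection{}\label{tangent}
If $Y$ is a regular $S$-scheme, then $Y\to S$ is a local complete
intersection morphism, so its cotangent complex is perfect. Since $Y$
is regular and separated, it has an ample family of line bundles
(\cite{SGA6}, II, 2.2.7.1). The dual of the cotangent complex therefore
has a class $T_{Y/S}$ in the Grothendieck group of vector bundles
on~$Y$.

If $Y$ is a closed subscheme of a smooth $S$-scheme $P$, with normal
bundle $N$, then $T_{Y/S}=T_{P/S}|_Y-N$. The class is compatible with
flat change of base, and $T_{Z/S}=T_{Z/Y}+g^*T_{Y/S}$ for a morphism
$g:Z\to Y$ of regular $S$-schemes. We set
$$c(Y/S):=c(T_{Y/S})\cap[Y]\in A_*Y\quad.$$

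Let $D=\bigcup_iD_i$ be a divisor with simple normal crossings in $Y$.
Write $\nu_I:D_I\hookrightarrow Y$ for the intersection of the
components $D_i$ with $i\in I$, so that $D_\emptyset=Y$. Adjunction
gives
$${\nu_I}_*c(D_I/S)=c(T_{Y/S})\prod_{i\in I}\frac{D_i}{1+D_i}\cap[Y]\quad,$$
and hence
\begin{equation}\label{log}
\sum_I(-1)^{|I|}{\nu_I}_*c(D_I/S)
=\frac{c(T_{Y/S})}{\prod_i(1+D_i)}\cap[Y]\quad.
\end{equation}
Over a field of characteristic zero, the right-hand side is
$c(TY(-\log D))\cap[Y]$.

\subsection{}\label{functions}
Let $F(X)$ be the group of functions on $X$ generated by the
characteristic functions $\one_Z$ of locally closed subsets. For a
morphism $f:X\to Y$ of finite type, set
$$(f_*\one_Z)(y)=\chi(Z_{\bar y})\quad,$$
where $Z_{\bar y}$ is a geometric fiber and $\chi$ is the \'etale Euler
characteristic with compact supports.

\begin{lemma}\label{push}
For $\Qbb$-schemes, this rule defines a homomorphism $f_*:F(X)\to
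F(Y)$. It commutes with pull-back along any morphism $Y'\to Y$, and
$(g\circ f)_*=g_*\circ f_*$.
\end{lemma}

\begin{proof}
The rule extends linearly because $\chi$ is additive. The function
$f_*\one_Z$ is constructible because the complex $R(f|_Z)_!\Fbb_\ell$
is (\cite{SGA4}, XVII). Compatibility with pull-back holds because
$\chi$ is unchanged by extensions of algebraically closed fields. The
last formula may then be checked on the geometric fibers of $g$. There
it is the covariance of push-forward for varieties over an
algebraically closed field of characteristic zero (\cite{Mac};
\cite{Alu}, Theorem~5.1).
\end{proof}

\section{The natural transformation}\label{nattr}

\subsection{}
In this section $S$ is a regular $\Qbb$-scheme. The following statement
is the heart of the paper. We draw its consequences now, and prove it
in \S\ref{field} and \S\ref{keypf}.

\begin{prop}\label{key}
Let $X$ be an $S$-scheme, and let $f_a:Y_a\to X$ be finitely many
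proper morphisms with regular sources. If $n_a$ are integers such that
$$\sum_a n_a\,{f_a}_*\one_{Y_a}=0\quad\text{in }F(X)\quad,$$
then
$$\sum_a n_a\,{f_a}_*c(Y_a/S)=0\quad\text{in }A_*X\quad.$$
\end{prop}

\begin{defin}\label{defc}
Let $\Freg(X)\subset F(X)$ be the subgroup generated by the functions
$f_*\one_Y$, with $f:Y\to X$ proper and $Y$ regular. Define
$c_*^S:\Freg(X)\to A_*X$ by
$$c_*^S\Bigl(\sum_an_a\,{f_a}_*\one_{Y_a}\Bigr)
:=\sum_an_a\,{f_a}_*c(Y_a/S)\quad.$$
\end{defin}

This is well defined by Proposition~\ref{key}.

\begin{theorem}\label{natthm}
The homomorphisms $c_*^S$ form the unique transformation $\Freg\leadsto
A_*$ which commutes with proper push-forward and satisfies
$c_*^S(\one_Y)=c(Y/S)$ for regular $Y$. If $S$ is excellent, then
$\Freg=F$.
\end{theorem}

\begin{proof}
Let $g:X\to X'$ be proper, and let $f_*\one_Y$ be a generator of
$\Freg(X)$. By Lemma~\ref{push}, $g_*f_*\one_Y=(g\circ f)_*\one_Y$. This
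lies in $\Freg(X')$, and its class is
$$(g\circ f)_*c(Y/S)=g_*c_*^S(f_*\one_Y)\quad.$$
Conversely, the two requirements force the formula in
Definition~\ref{defc}.

Now let $S$ be excellent, and let $Z\subset X$ be an integral closed
subscheme. Then $Z$ is an excellent $\Qbb$-scheme, so by \cite{Tem}
there is a proper birational morphism $f:Y\to Z$ with $Y$ regular. The
function $\one_Z-f_*\one_Y$ is supported on a proper closed subset of
$Z$. By Noetherian induction, $\one_Z\in\Freg(X)$ for all such $Z$, and
these functions generate $F(X)$.
\end{proof}

This gives the first statement of Theorem~\ref{main}. {\em For the rest
of the section, $S$ is assumed to be excellent.}

\subsection{}
The transformation depends on the base in a simple way. Recall that a
morphism is {\em regular\/} if it is flat with geometrically regular
fibers. Localizations, and completions of excellent rings, are
examples.

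\begin{prop}\label{base}
Let $h:S'\to S$ be a morphism of excellent regular $\Qbb$-schemes.
\begin{itemize}
\item If $h$ is of finite type and $X$ is an $S'$-scheme, then
$$c_*^S(\varphi)=c(T_{S'/S})\cap c_*^{S'}(\varphi)
\quad\text{for all }\varphi\in F(X)\quad.$$
\item If $h$ is regular, $X$ is an $S$-scheme, and $\varphi'$ is the
pull-back of $\varphi\in F(X)$ to $X\times_SS'$, then change of base
takes $c_*^S(\varphi)$ to $c_*^{S'}(\varphi')$.
\end{itemize}
\end{prop}

\begin{proof}
We may take $\varphi=f_*\one_Y$, with $f$ proper and $Y$ regular. The
first formula follows from the additivity of virtual tangent bundles
and the projection formula. For the second, $Y'=Y\times_SS'$ is
regular, and $\varphi'$ is the push-forward of $\one_{Y'}$ by
Lemma~\ref{push}. Change of base takes $c(Y/S)$ to $c(Y'/S')$, and
commutes with proper push-forward.
\end{proof}

\subsection{}
We come to Grothendieck's formula. Let $\Lambda$ be a finite ring, not
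necessarily commutative, and let $K(\Lambda)$ be the Grothendieck group
of finitely generated projective $\Lambda$-modules. Let $K(X,\Lambda)$
be the Grothendieck group of constructible \'etale complexes of
$\Lambda$-modules on $X$ of finite Tor-dimension.

\begin{corol}\label{groth}
For excellent regular $\Qbb$-schemes $X$ there are homomorphisms
$$\ch_X:K(X,\Lambda)\to A_*X\otimes K(\Lambda)$$
with the following properties:
\begin{itemize}
\item $\ch_X(M)=[X]\otimes[M]$ for a constant perfect complex $M$;
\item for every proper morphism $f:X\to Y$ of such schemes,
$$\ch_Y(Rf_*\cF)=f_*\bigl(c(T_{X/Y})\cap\ch_X(\cF)\bigr)\quad.$$
\end{itemize}
\end{corol}

\begin{proof}
The stalks of $\cF$ are perfect complexes. Their classes define an
element $\varphi_\cF\in F(X)\otimes K(\Lambda)$, additive in
distinguished triangles. Take $X$ as its own base, and set
$$\ch_X(\cF)=(c_*^X\otimes1)(\varphi_\cF)\quad.$$
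The first property holds because $c(X/X)=[X]$. The second follows from
Theorem~\ref{natthm} over the base $Y$ and from Proposition~\ref{base},
once we know that $\varphi_{Rf_*\cF}=f_*\varphi_\cF$.

By proper base change, it suffices to check this equality when $X$ is a
possibly singular complete variety and $Y$ is the spectrum of an
algebraically closed field. The variety and the complex are defined over a
countable algebraically closed subfield, so we may take the field to be
$\Cbb$. By Artin's comparison theorem we may use the classical
topology. Choose a finite triangulation such that $\cF$ is constant on
each open simplex $\sigma$. Then
$$[R\Gamma(X,\cF)]=\sum_\sigma(-1)^{\dim\sigma}[\cF_\sigma]$$
in $K(\Lambda)$, and the right-hand side is $f_*\varphi_\cF$.
\end{proof}

\subsection{}
As in \cite{Alu}, the properness hypothesis can be removed by enlarging
the target. For an $S$-scheme $U$, let
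$$\hA_*U=\varprojlim_{i:U\to X}A_*X\quad,$$
where the limit is over the $S$-morphisms from $U$ to proper
$S$-schemes. A morphism $f:U\to V$ induces $f_*:\hA_*U\to\hA_*V$: the
component of $f_*\alpha$ at $i$ is the component of $\alpha$ at
$i\circ f$.

\begin{corol}\label{pro}
For $\varphi\in F(U)$, the classes $c_*^S(i_*\varphi)$ define an
element $\{\varphi\}\in\hA_*U$, and
$$f_*\{\varphi\}=\{f_*\varphi\}$$
for every morphism $f$ of $S$-schemes. If $U$ is the complement of a
divisor $\bigcup_iD_i$ with simple normal crossings in a regular proper
$S$-scheme $Y$, then the component of $\{\one_U\}$ in $A_*Y$ is
$$\frac{c(T_{Y/S})}{\prod_i(1+D_i)}\cap[Y]\quad.$$
\end{corol}

\begin{proof}
Morphisms between proper $S$-schemes are proper, so the classes are
compatible by Theorem~\ref{natthm} and Lemma~\ref{push}. The components
of $f_*\{\varphi\}$ and $\{f_*\varphi\}$ at $i$ both equal
$c_*^S(i_*f_*\varphi)$. The last assertion is \eqref{log}.
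\end{proof}

When $S$ is the spectrum of an algebraically closed field, these are
the proCSM classes of \cite{Alu}.

\section{Outside characteristic zero}\label{charp}

\subsection{}
Suppose that $S$ is not a $\Qbb$-scheme. Then it has a closed point $s$
whose residue field has characteristic $p>0$. The projective line $P$
over $\kappa(s)$ is a regular $S$-scheme, and $t\mapsto t^p$ defines a
finite $S$-morphism $\phi:P\to P$ of degree $p$.

Each geometric fiber of $\phi$ is a single point, so
$\phi_*\one_P=\one_P$. A transformation as in Theorem~\ref{main} would
give $\phi_*c(P/S)=c(P/S)$. In top dimension this reads $p[P]=[P]$,
which is false. This proves the second statement of
Theorem~\ref{main}. Replacing functions by sheaves does not help, since
$R\phi_*\Lambda=\Lambda$.

\subsection{}
MacPherson writes $\one_X$ as a combination of local Euler
obstructions, and takes the same combination of Chern-Mather classes.
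With the algebraic definition of the Euler obstruction (\cite{Ful},
Example~4.2.9), this recipe makes sense in every characteristic
\cite{Nav}. For curves Aluffi's construction makes sense as well, and
the two already differ there.

\begin{prop}\label{navarro}
Let $C$ be the plane curve $y^pz=x^{p+1}$ over an algebraically closed
field of characteristic $p>0$. Its proCSM class has degree $2$, while
the class given by MacPherson's recipe has degree~$3$.
\end{prop}

\begin{proof}
The only singular point of $C$ is the origin $o$, which has
multiplicity~$p$. The normalization $\nu:\Pbb^1\to C$ is
$t\mapsto(t^p,t^{p+1})$. Thus $C\smallsetminus o\cong\Abb^1$, and the
proCSM class has degree $1+1=2$.

The pull-back to $\Pbb^1$ of the Nash tangent bundle is the saturation
of $T\Pbb^1$ in $\nu^*T\Pbb^2$. The differential $d\nu=(0,t^p)$
vanishes to order $p$ at $t=0$, and $\nu$ is an immersion elsewhere. So
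the Chern-Mather class has degree $2+p$. The Euler obstruction of a
curve is its multiplicity, hence
$\one_C=\mathrm{Eu}_C-(p-1)\one_o$. The resulting degree is
$(2+p)-(p-1)=3$.
\end{proof}

\section{The case of a field}\label{field}

\subsection{}
In this section we prove Proposition~\ref{key} for $S=\Spec k$, where
$k$ is any field of characteristic zero. Neither $F(X)$ nor $A_*X$
sees nilpotents, so we work with {\em varieties,\/} that is, reduced
$k$-schemes. We write $c(Y)$ for $c(Y/k)$.

Let $K_0(\Var/X)$ be the Grothendieck group of varieties over $X$. By
\cite{Bit}, Theorem~5.1, it is generated by the classes of proper maps
$Y\to X$ with $Y$ nonsingular. The relations are $[\emptyset]=0$ and
$$[\widetilde Y]-[E]=[Y]-[W]\quad,$$
where $\pi:\widetilde Y\to Y$ is the blow-up along a nonsingular
subvariety $w:W\hookrightarrow Y$, with exceptional divisor
$j:E\hookrightarrow\widetilde Y$.

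\begin{lemma}\label{mu}
There are homomorphisms $\mu:K_0(\Var/X)\to A_*X$, commuting with proper
push-forward, such that $\mu[f:Y\to X]=f_*c(Y)$ whenever $f$ is proper
and $Y$ is nonsingular.
\end{lemma}

\begin{proof}
We check the blow-up relation. We may assume that $W$ has pure
codimension $d\ge1$. Let $N$ be its normal bundle, $\rho:E\to W$ the
projection, and $\zeta=c_1(\cO_E(1))$. By \cite{Ful}, Theorem~15.4,
$$c(\widetilde Y)-\pi^*c(Y)=j_*(\alpha\cap\rho^*c(W))\quad,\qquad
\alpha=c(N(1))-\frac{c(N(1))-c(N)}{\zeta}\quad.$$
Here $c(N(1))$ is expanded as a polynomial in $\zeta$ before dividing.

The class $c(N(1))$ is the Chern class of the relative tangent bundle
of $\rho$, so it pushes forward to $d\,[W]$. In particular
$\rho_*c(E)=d\,c(W)$. The fraction is a monic polynomial of degree
$d-1$ in $\zeta$, so it pushes forward to $[W]$. Therefore
$$\pi_*c(\widetilde Y)-c(Y)=(d-1)\,w_*c(W)
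=w_*\rho_*c(E)-w_*c(W)\quad,$$
as required. Compatibility with proper push-forward is clear on the
generators.
\end{proof}

The rule $\one_Z\mapsto[Z\hookrightarrow X]$ defines a homomorphism
$F(X)\to K_0(\Var/X)$. We denote its composition with $\mu$ by $\mu$ as
well. It suffices to prove the following claim, since it shows that
applying $\mu$ to the relation among functions in
Proposition~\ref{key} gives the relation among classes.

\begin{claim}\label{fieldclaim}
For every morphism of varieties $f:U\to X$, the class
$$\Delta(U\to X):=\mu[U\to X]-\mu(f_*\one_U)$$
vanishes.
\end{claim}

\subsection{}
We use the weak toroidalization theorem (\cite{ADK}, Theorem~1.1).
Given a proper surjective morphism $U\to Z$ of integral varieties over
$k$, it provides a commutative diagram
$$\xymatrix{
Y \ar[r] \ar[d]_g & U \ar[d] \\
B \ar[r] & Z
}$$
in which the horizontal maps are proper and birational, and $Y$, $B$
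are nonsingular. It also provides divisors with simple normal crossings
$D\subset Y$ and $E\subset B$ for which $g$ is {\em toroidal.\/} This
means that $g$ maps $Y^\circ=Y\smallsetminus D$ to
$B^\circ=B\smallsetminus E$, and that over $\bar k$ it is formally
isomorphic at each closed point to a toric morphism, compatibly with
the boundaries.

\begin{lemma}\label{toroidal}
In this situation there is an integer $\chi$ such that
$$g_*\one_{Y^\circ}=\chi\cdot\one_{B^\circ}\qquad\text{and}\qquad
\mu[Y^\circ\to B]=\chi\cdot\mu[B^\circ\to B]\quad.$$
\end{lemma}

\begin{proof}
In toric charts, the map $g^*\Omega^1_B(\log E)\to\Omega^1_Y(\log D)$
is given by a constant matrix. It is generically injective, because $g$
is dominant and the characteristic is zero. Hence it is injective on
every fiber, and we get an exact sequence of vector bundles
$$0\to T_g\to TY(-\log D)\to g^*TB(-\log E)\to0\quad.$$

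Let $y$ be a point over $B^\circ$, and let $I$ be the set of components
of $D$ through $y$. The map $\Omega^1_Y\otimes\kappa(y)\to
\Omega^1_Y(\log D)\otimes\kappa(y)$ factors through
$\Omega^1_{D_I}\otimes\kappa(y)$. Thus $g^*\Omega^1_B\otimes\kappa(y)$
injects into $\Omega^1_{D_J}\otimes\kappa(y)$ for every $J\subset I$.
It follows that every $D_J$, including $D_\emptyset=Y$, is smooth and
proper over $B^\circ$. The Euler characteristics of its fibers are
therefore constant there. Inclusion-exclusion gives the first formula,
where $\chi$ is the Euler characteristic of the geometric generic fiber
of $Y^\circ$.

The rank of $T_g$ is $\dim Y-\dim B$. For dimension reasons,
$g_*(c(T_g)\cap[Y])$ is then a multiple of $[B]$. The coefficient is
the degree of the top Chern class of the logarithmic tangent bundle of
the generic fiber. This degree is $\chi$, by \eqref{log} and the
Gauss-Bonnet formula. The projection formula now gives
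$$g_*\bigl(c(TY(-\log D))\cap[Y]\bigr)
=\chi\cdot c(TB(-\log E))\cap[B]\quad.$$
By \eqref{log}, this is the second formula.
\end{proof}

\begin{proof}[Proof of Claim~\ref{fieldclaim}]
We argue by induction on $n=\dim U$. Since $\Delta$ is additive under
decompositions of $U$, we may assume that $U$ is integral. The
induction hypothesis shows that, for integral varieties of dimension at
most $n$ over $X$, the class $\Delta$ depends only on the birational
class over $X$. By Nagata's theorem we may therefore assume that $f$ is
proper.

Let $Z$ be the image of $f$, and choose $g:Y\to B$ as above. Pushing
forward both formulas of Lemma~\ref{toroidal} along $B\to X$ gives the
middle equality in
$$\Delta(U\to X)=\Delta(Y^\circ\to X)=\chi\cdot\Delta(B^\circ\to X)
=\chi\cdot\Delta(Z\hookrightarrow X)\quad.$$
The outer equalities hold by birational invariance, and the last term
is zero by definition.
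\end{proof}

\section{Proof of Proposition~\ref{key}}\label{keypf}

\subsection{}
Now let $S$ be any regular $\Qbb$-scheme. We may assume that it is
connected. We first show that we may assume it is affine.

The scheme $S$ has an ample family of line bundles. By the
Jouanolou-Thomason lemma (\cite{Wei}, Proposition~4.4), there is a
torsor $S'\to S$ under a vector bundle $G$, with $S'$ affine. Pulling
back to $S'$ preserves the hypotheses of the proposition, and takes the
class ${f_a}_*c(Y_a/S)$ to its counterpart over $S'$. So it is enough
to know that
$$A_*X\to A_*(X\times_SS')$$
is injective.

The torsor corresponds to an extension $0\to G\to G'\to\cO_S\to0$, and
$S'=\Pbb(G')\smallsetminus\Pbb(G)$. Let $r$ be the rank of $G$, and let
$\zeta=c_1(\cO(1))$. By the projective bundle theorem,
$$A_*\Pbb(G'_X)=\bigoplus_{i=0}^r\zeta^i\cdot A_*X\quad,$$
and the image of $A_*\Pbb(G_X)$ is the sum of the terms with $i\ge1$.
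The localization sequence shows that the map in question is an
isomorphism.

\subsection{}\label{models}
Let then $S=\Spec R$. Popescu's theorem \cite{Pop} says that a regular
homomorphism of Noetherian rings is a filtered colimit of smooth ones.
It applies to $\Qbb\to R$, so that
$$S=\varprojlim_\lambda S_\lambda$$
with $S_\lambda$ affine and smooth over $\Qbb$.

Since $S$ and $Y_a$ are regular, we may cover each $Y_a$ by finitely
many {\em charts\/} of the form
\begin{equation}\label{chart}
V=\{g_1=\cdots=g_r=0\}\subset P\quad.
\end{equation}
Here $P$ is a principal open subset of some $\Abb^N_S$, and
$g_1,\dots,g_r$ are part of a regular system of parameters of
$\cO_{P,y}$ at every point $y\in V$. Every component of $V$ has
relative dimension $N-r$.

By \cite{EGA}, \S8, these data descend to $S_\lambda$ for large
$\lambda$. That is, there are $S_\lambda$-schemes and proper morphisms
$$f_{a,\lambda}:Y_{a,\lambda}\to X_\lambda$$
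which pull back to the $f_a$. Moreover $Y_{a,\lambda}$ is covered by
open sets
$$V_\lambda=\{g_{1,\lambda}=\cdots=g_{r,\lambda}=0\}\subset
P_\lambda\subset\Abb^N_{S_\lambda}$$
which pull back to the charts \eqref{chart}, equations included. For
later indices we take the models obtained from these by pull-back.

\begin{lemma}\label{descend}
The models may be chosen so that:
\begin{enumerate}
\item $\sum_an_a\,{f_{a,\lambda}}_*\one_{Y_{a,\lambda}}=0$ in
$F(X_\lambda)$;
\item $S_\lambda$ is connected, say of dimension $e$;
\item every $Y_{a,\lambda}$ is smooth over $\Qbb$, and has dimension
$e+N-r$ at each point in the image of a chart \eqref{chart}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_\lambda$ be the function in (1). By Lemma~\ref{push}, its
pull-back to $X$ is zero. So the constructible set
$\{\psi_\lambda\ne0\}$ has empty inverse image in $X$. It then has
empty inverse image in $X_{\lambda'}$ for some later index $\lambda'$
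(\cite{EGA}, 8.3.4). Lemma~\ref{push} gives $\psi_{\lambda'}=0$.

We fix this index from now on, and call it $\lambda$. Replacing
$S_\lambda$ by the component containing the image of $S$ achieves (2).

Let $y$ be a point of a chart $V$, and let $y_\lambda$ be its image in
$V_\lambda$. Denote by $\fm$ and $\fm_\lambda$ the maximal ideals of
$\cO_{P,y}$ and $\cO_{P_\lambda,y_\lambda}$. The natural map
$$(\fm_\lambda/\fm_\lambda^2)\otimes_{\kappa(y_\lambda)}\kappa(y)
\to\fm/\fm^2$$
takes the classes of the $g_{i,\lambda}$ to those of the $g_i$, which
are linearly independent. Hence the classes of the $g_{i,\lambda}$ are
linearly independent too. Since $P_\lambda$ is smooth of dimension
$e+N$, it follows that $Y_{a,\lambda}$ is smooth of dimension $e+N-r$
at $y_\lambda$.

Thus the closed set $\Sigma_a\subset Y_{a,\lambda}$ where
$Y_{a,\lambda}$ is not smooth has empty inverse image in $Y_a$. Its
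image $f_{a,\lambda}(\Sigma_a)$ is closed, because $f_{a,\lambda}$ is
proper. This image has empty inverse image in $X$, because
$Y_a=Y_{a,\lambda}\times_{X_\lambda}X$.

Remove the finitely many sets $f_{a,\lambda}(\Sigma_a)$ from
$X_\lambda$, and remove their inverse images from all the
$Y_{a,\lambda}$. This does not change the pull-backs to $S$. It
preserves (1) and the properness of the maps, and it achieves (3).
\end{proof}

\subsection{}
Let $u:S\to S_\lambda$ be the projection. Although $u$ need not be flat
or of finite type, it induces a pull-back on Chow groups. Its graph
$$\gamma:S\to S_\lambda\times_\Qbb S$$
is a section of a smooth morphism. It is therefore a regular embedding
of $S$-schemes, of codimension $e$ and with normal bundle
$u^*TS_\lambda$. For an $S_\lambda$-scheme $W$ we have a fiber square
\begin{equation}\label{square}
\vcenter{\xymatrix{
W\times_{S_\lambda}S \ar[r] \ar[d] & W\times_\Qbb S \ar[d] \\
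S \ar[r]^-\gamma & S_\lambda\times_\Qbb S
}}
\end{equation}
Define $u^!$ to be the composition
$$A_*W\longrightarrow A_*(W\times_\Qbb S)
\overset{\gamma^!}\longrightarrow A_*(W\times_{S_\lambda}S)$$
of change of base along $S\to\Spec\Qbb$ with the refined Gysin map. Both
factors commute with proper push-forward and with Chern classes
(\S\ref{chow}; \cite{Ful}, Theorem~6.2 and Proposition~6.3), and hence
so does $u^!$.

Below we omit pull-backs of vector bundles from the notation.

\begin{lemma}\label{transv}
With models as in Lemma~\ref{descend}, for every $a$
$$u^!\,c(Y_{a,\lambda}/\Qbb)=c(TS_\lambda)\cap c(Y_a/S)\quad.$$
\end{lemma}

\begin{proof}
Take $W=Y_{a,\lambda}$ in \eqref{square}. The top row is a closed
embedding
$$Y_a\hookrightarrow Y_{a,\lambda}\times_\Qbb S\quad.$$
The target is smooth over $S$, hence regular, and the source is
regular. So this is a regular embedding. At a point of a chart
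\eqref{chart}, the source has relative dimension $N-r$, and the target
has relative dimension $e+N-r$ by Lemma~\ref{descend}. The codimension
is therefore $e$, the same as that of $\gamma$.

It follows that the normal bundle is the pull-back of $TS_\lambda$, and
that $u^![Y_{a,\lambda}]=[Y_a]$ (\cite{Ful}, Theorem~6.2(c)). Computing
the virtual tangent bundle from this embedding, as in \S\ref{tangent},
gives
$$T_{Y_a/S}=TY_{a,\lambda}-TS_\lambda\quad.$$
Hence
$$u^!\bigl(c(TY_{a,\lambda})\cap[Y_{a,\lambda}]\bigr)
=c(TY_{a,\lambda})\cap[Y_a]
=c(TS_\lambda)\,c(T_{Y_a/S})\cap[Y_a]\quad,$$
as claimed.
\end{proof}

\subsection{}
By Lemma~\ref{descend}, the maps $f_{a,\lambda}$ satisfy the hypotheses
of Proposition~\ref{key} over the field $\Qbb$. That case was proved in
\S\ref{field}, so
$$\sum_an_a\,{f_{a,\lambda}}_*c(Y_{a,\lambda}/\Qbb)=0$$
in $A_*X_\lambda$. Applying $u^!$ and using Lemma~\ref{transv}, we get
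$$c(TS_\lambda)\cap\sum_an_a\,{f_a}_*c(Y_a/S)=0$$
in $A_*X$. The operator $c(TS_\lambda)\cap-$ is injective, since it
preserves the top-dimensional component of any class. The sum therefore
vanishes. This proves Proposition~\ref{key}, and with it
Theorem~\ref{main}.

\end{document}
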